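\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cores and extensions in $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $2$-connected graph on $n$ vertices is interpolating if it has a
$2$-connected subgraph of every order from $4$ to $n$.
Liu and Ning conjectured that any linear lower bound on the minimum degree
forces a large $2$-connected graph to be interpolating.
We prove this, and show that the true threshold is $\sqrt{3n}+O(1)$.
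More generally, for every large $\delta$ and every $n$, minimum degree
$\delta$ guarantees every order that is at least $4$ and at least
$\lfloor 3n/(\delta+1)\rfloor$. This bound is best possible.
The proof describes a subgraph as a small core, enlarged by moves that
add one vertex at a time.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $G$ be a $2$-connected graph with $n$ vertices.
The \emph{spectrum} of $G$ is the set of orders of its $2$-connected
subgraphs, and $G$ is \emph{interpolating} if its spectrum contains
$\{4,5,\ldots,n\}$.
The order $3$ is left out because bipartite graphs have no triangles.
Every $2$-connected graph can be built by adding ears, but an ear may
contain many vertices, so the spectrum can have long gaps.
It is natural to ask what minimum degree will close them.

This question is due to Yin and Wu, whose work is discussed in \cite{LN26}.
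They proved that a suitable linear bound is sufficient, and conjectured
that minimum degree $\sqrt{n}$ is enough.
Liu and Ning \cite{LN26} improved the linear bound to $n/4+2$, which is
the best earlier result known to us.
They also used symmetric designs to refute the $\sqrt{n}$ conjecture for a
finite list of values of $n$, and proposed the following in its place.

\begin{conjecture}[Liu and Ning]
\label{linear}
For every integer $c\geq 3$, every sufficiently large $2$-connected graph
with $n$ vertices and minimum degree at least $n/c$ is interpolating.
\end{conjecture}

Our main theorem proves Conjecture~\ref{linear} and identifies the correct
degree condition.
It also gives a sharp result when the degree is far too small to
make the graph interpolating.

\begin{theorem}
\label{main}
Let $\delta\geq 10^{6}$ be an integer, and let $G$ be a $2$-connected graph
with $n$ vertices and minimum degree at least $\delta$.
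\begin{enumerate}[label=\textup{(\roman*)}]
\item The spectrum of $G$ contains every integer $k\geq 4$ that satisfies
$\lfloor 3n/(\delta+1)\rfloor\leq k\leq n$.
\item If $3n<(\delta+1)(\delta+3)$, then $G$ is interpolating.
\end{enumerate}
\end{theorem}

In (i) there is no upper bound on $n$ in terms of $\delta$.
We have made no attempt to reduce the constant $10^{6}$, and we do not know
whether (i) holds for every $\delta\geq 3$.

The other bounds in the theorem cannot be improved.
Take $t\geq 2$ disjoint copies of $K_{\delta+1}$, delete an edge $x_{i}y_{i}$
from the $i$th copy, and add the edges $y_{i}x_{i+1}$, with indices read
modulo $t$.
The result is $2$-connected and $\delta$-regular, and it has $n=t(\delta+1)$
vertices.
A $2$-connected subgraph either lies in one copy or has at least
$3t$ vertices.
Hence the order $3t-1=3n/(\delta+1)-1$ is missing as soon as
$3n\geq(\delta+1)(\delta+3)$.

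Our approach resembles the work of Chun, Chun, Mayhew, and Van Zwam on
fan-extensions of matroids \cite{CCMZ15}.
They describe a matroid as a core together with fans, which grow by small
moves that preserve connectivity.
In analysing a smallest counterexample, they repeatedly shift the elements
to be removed to a position where removing them does no harm.
In a graph, lengthening a fan by a rim element and a spoke adds a
single vertex, and our moves are also single-vertex additions.
A gap in the spectrum is witnessed by a subgraph and an ear that jumps over
the gap.
The vertices of the ear cannot be removed one at a time, so we place the
ear in the core and remove vertices from elsewhere.
This succeeds if the core is small, and most of our work goes into
finding small cores.

Some of our tools are well known.
Caro and Yuster \cite{CY03} showed that a $2$-connected graph of minimum
degree $\delta$ has a $2$-connected dominating set with at most
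$(1+o(1))n\ln\delta/\delta$ vertices.
Like them, we start from a random dominating set (see also \cite{AS16}) and
join it up.
Dominating the whole graph would be enough for Conjecture~\ref{linear}, but
it costs a logarithmic factor.
We avoid that factor by dominating only part of one subgraph, and paying
separately for the rest.
The quantity $3n/(\delta+1)$, and examples made by stringing cliques together,
are familiar from bounds on the diameter of a graph; see Erd\H{o}s, Pach,
Pollack, and Tuza \cite{EPPT89}.

Section~\ref{extensions} defines cores and extensions, and
Section~\ref{corelemma} gives our method for constructing cores.
In Section~\ref{applications} we deduce Conjecture~\ref{linear} and locate
the threshold to within an additive constant.
Sections~\ref{fansears} and~\ref{interpolation} prove Theorem~\ref{main}.

\section{Extensions}
\label{extensions}

All graphs are finite and simple, and a $2$-connected graph has at least
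three vertices.
We write $N[v]$ for the set consisting of $v$ and its neighbours.
A set of vertices is \emph{$2$-connected} if it induces a $2$-connected
subgraph.
Thus the spectrum is the set of cardinalities of $2$-connected sets.
We often identify a path or cycle with its vertex set.

\begin{definition}
Let $K$ be a set of at least two vertices.
An \emph{ear} of $K$ is a path $xp_{1}\cdots p_{\ell}y$, where $\ell\geq 1$,
the ends $x$ and $y$ are distinct members of $K$, and the \emph{internal}
vertices $p_{1},\ldots,p_{\ell}$ are not in $K$.
The \emph{size} of the ear is $\ell$.
\end{definition}

If $K$ is $2$-connected, or consists of two adjacent vertices, then adding
an ear to $K$ produces a $2$-connected set.
The next fact is an immediate consequence of Menger's Theorem.

\begin{proposition}
\label{menger}
Let $K$ be a set of at least two vertices in the $2$-connected graph $G$.
Every vertex of $G-K$ is an internal vertex of an ear of $K$.
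The two ends of any edge of $G-K$ are internal vertices of a common ear
of $K$.
\end{proposition}

\begin{definition}
A \emph{move} on a $2$-connected set adds one vertex that has at least two
neighbours in the set.
If $U$ is obtained from the $2$-connected set $K$ by a (possibly empty)
sequence of moves, then $U$ is an \emph{extension} of $K$, and $K$ is a
\emph{core} of $U$.
\end{definition}

A move adds an ear of size one, so it preserves $2$-connectivity.
This gives the following observation, which is our means of putting
integers into the spectrum.

\begin{proposition}
\label{between}
If $K$ is a core of $U$, then the spectrum contains every integer $k$ with
$|K|\leq k\leq |U|$.
\end{proposition}

\section{A core lemma}
\label{corelemma}

Suppose that a small set $Y$ doubly dominates most of a graph.
The next lemma finds a core whose size depends only on $Y$ and on the
number of vertices that $Y$ fails to doubly dominate.
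It is important later that the coefficient of $|Z|$ is less than three.

\begin{lemma}
\label{core}
Let $G$ be a $2$-connected graph, and let $Y$ be a set of at least three
vertices, two of which are adjacent.
Let $W$ be the set of vertices outside $Y$ that have at least two
neighbours in $Y$, and let $Z=V(G)-(Y\cup W)$.
Then $V(G)$ has a core $K$ such that $Y\subseteq K$ and
\[
|K|\leq 9|Y|+2|Z|.
\]
\end{lemma}

\begin{proof}
We build $K$ in two stages, keeping count of the vertices taken from $W$.

\begin{sublemma}
\label{stageone}
Some $2$-connected set contains $Y$ and at most $8|Y|$ vertices of $W$.
\end{sublemma}

\begin{proof}
Start with $K$ equal to a pair of adjacent vertices of $Y$.
As long as $Y\nsubseteq K$, add to $K$ an ear that has an internal vertex
in $Y$, and that has the least possible size subject to this.
Such an ear exists by Proposition~\ref{menger}.
There is at least one step and there are at most $|Y|$ steps, so we finish
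with a $2$-connected set that contains $Y$.

Consider one step. Let $K$ be the set before the step, let $Y'=Y-K$, and let
$xp_{1}\cdots p_{\ell}y$ be the chosen ear.
If $\ell=1$, then no vertex of $W$ is added.
Assume that $\ell\geq 2$.
By the choice of the ear, no vertex of $Y'$ has two neighbours in $K$.

We claim that each $z\in Y'$ has at most three neighbours among
$p_{1},\ldots,p_{\ell}$.
If $z=p_{i}$, and $z$ is adjacent to $p_{j}$ where $|i-j|\geq 2$, then this
edge gives a smaller ear through $z$.
If $z$ is not on the ear, and is adjacent to $p_{i}$ and $p_{j}$ where
$j-i\geq 3$, then replacing $p_{i+1},\ldots,p_{j-1}$ by $z$ gives a smaller
ear through $z$.
The claim follows.

Next let $p_{i}\in W$, where $1<i<\ell$, and assume that $p_{i}$ has no
neighbour in $Y'$.
Then it has two neighbours in $K$.
Some $p_{j}$ with $j\neq i$ is in $Y'$, and by reversing the ear we may
assume that $j>i$.
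Choose a neighbour $x'\in K$ of $p_{i}$ with $x'\neq y$.
Now $x'p_{i}\cdots p_{\ell}y$ is a smaller ear through $p_{j}$, which is
impossible.
Therefore every vertex of $W$ among $p_{2},\ldots,p_{\ell-1}$ has a
neighbour in $Y'$.

Say that $z\in Y'$ is \emph{charged} in this step if it has a neighbour among
$p_{1},\ldots,p_{\ell}$.
We have shown that a step that charges $s$ vertices adds at most $2+3s$
vertices of $W$.
Whenever a vertex is charged it acquires a new neighbour in $K$.
Once it has two such neighbours, it cannot belong to $Y'$ in a step with
$\ell\geq 2$.
So each vertex of $Y$ is charged at most twice, and the total number of
vertices taken from $W$ is at most $2|Y|+6|Y|$.
\end{proof}

Let $K$ be the set supplied by \ref{stageone}.
Suppose that $G-(K\cup W)$ has an edge.
By Proposition~\ref{menger}, the set $K\cup W$ has an ear of size at least
two, and the internal vertices of this ear are in $Z-K$.
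An end of the ear that is not in $K$ is in $W$, so it can be added to $K$ by
a move.
Add any such ends, and then add the ear.
This keeps $K$ $2$-connected, and adds at least two vertices of $Z$ and at
most two vertices of $W$.

Repeat this operation until $G-(K\cup W)$ has no edge.
Altogether the operations add at most $|Z|$ vertices of $W$, so
\[
|K|\leq |Y|+(8|Y|+|Z|)+|Z|.
\]
Every vertex of $W$ has two neighbours in $K$.
Every vertex outside $K\cup W$ has all of its neighbours, and hence at least
two, in $K\cup W$.
Therefore $V(G)$ is an extension of $K$.
\end{proof}

\section{Applications}
\label{applications}

Before proving Theorem~\ref{main} we record its consequences.
We first allow the cliques in the example from Section~\ref{intro} to have
different sizes.
Let $t\geq 2$, and let $B_{1},\ldots,B_{t}$ be disjoint graphs, where $B_{i}$
is obtained from a complete graph on at least four vertices by deleting an
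edge $x_{i}y_{i}$.
Add the \emph{links} $y_{i}x_{i+1}$, with indices read modulo $t$.
We call the result a \emph{necklace} with \emph{beads} $B_{1},\ldots,B_{t}$.

\begin{proposition}
\label{necklace}
Let $G$ be a necklace with $t$ beads, each having at least $\delta+1$ and at
most $b$ vertices.
Then $G$ is $2$-connected and has minimum degree at least $\delta$, and its
spectrum contains no integer $k$ with $b<k<3t$.
\end{proposition}

\begin{proof}
Each of $x_{i}$ and $y_{i}$ loses one edge and gains one link, so the degree
bound holds.
Deleting a vertex leaves every bead connected and destroys at most one link,
so $G$ is $2$-connected.
A $2$-connected subgraph that does not lie in a bead contains a link, and
therefore contains a cycle through that link.
Exactly two links meet each bead, so this cycle uses every link, and passes
through each $B_{i}$ from $x_{i}$ to $y_{i}$.
As $x_{i}$ and $y_{i}$ are not adjacent, the cycle has at least $3t$
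vertices.
\end{proof}

Let $f(n)$ be the least integer $\delta$ such that every $2$-connected graph
with $n$ vertices and minimum degree at least $\delta$ is interpolating.

\begin{corollary}
\label{threshold}
If $n\geq 68$, then $f(n)\geq\lfloor\sqrt{3n}\rfloor-4$.
If $n\geq 10^{12}$, then $f(n)\leq\lceil\sqrt{3n}\,\rceil-1$.
\end{corollary}

\begin{proof}
For the lower bound, let $\delta=\lfloor\sqrt{3n}\rfloor-5$ and
$t=\lfloor n/(\delta+1)\rfloor$.
Since $3n\geq(\delta+5)^{2}>(\delta+1)(\delta+9)$, we have $3t\geq\delta+7$.
Also $n-t(\delta+1)\leq\delta<3t$.
Hence there is an $n$-vertex necklace with $t$ beads, each having between
$\delta+1$ and $\delta+4$ vertices.
By Proposition~\ref{necklace}, its spectrum does not contain $\delta+5$.

For the upper bound, let $\delta=\lceil\sqrt{3n}\,\rceil-1$.
Then $\delta\geq 10^{6}$ and $3n\leq(\delta+1)^{2}$, so
Theorem~\ref{main}(ii) applies.
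\end{proof}

Since $n/c\geq\sqrt{3n}$ when $n\geq 3c^{2}$, and
$\lfloor\sqrt{3n}\rfloor-5\geq\sqrt{n}$ when $n\geq 68$, we obtain the
following.

\begin{corollary}
Conjecture~\textup{\ref{linear}} is true; it suffices that
$n\geq\max\{10^{12},3c^{2}\}$.
For every $n\geq 68$, there is a $2$-connected graph with $n$ vertices and
minimum degree at least $\sqrt{n}$ that is not interpolating.
\end{corollary}

\section{Results on fans and ears}
\label{fansears}

Throughout this section, $G$ is a $2$-connected graph with $n$ vertices and
minimum degree at least $\delta$.
The small orders in Theorem~\ref{main}(ii) are supplied by a fan of
$4$-cycles that share an edge.

\begin{proposition}
\label{fan}
If $\delta\geq 11$ and $3n<(\delta+1)(\delta+3)$, then the spectrum of $G$
contains every integer $k$ with $4\leq k\leq 2\delta/3$.
\end{proposition}

\begin{proof}
Fix a vertex $v$ and a set $S$ of $\delta$ neighbours of $v$.
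For each $s\in S$, fix a set $N_{s}$ of $\delta-1$ neighbours of $s$, none of
them equal to $v$.
Let $c(w)$ be the number of vertices $s\in S$ with $w\in N_{s}$.
The sum $\sum_{s\in S}\sum_{w\in N_{s}}1/c(w)$ counts the vertices in
$\bigcup_{s\in S}N_{s}$, so it is at most $n-1$.
Hence there is a vertex $u\in S$ such that
\begin{equation}
\label{average}
\sum_{w\in N_{u}}\frac{1}{c(w)}\leq\frac{n-1}{\delta}<\frac{\delta+4}{3}.
\end{equation}

Call $(w,s)$ a \emph{pair} if $s\in S-\{u\}$ and $w\in N_{u}\cap N_{s}$.
Let $\Gamma$ be the subgraph of $G$ formed by the edges $ws$, and their ends,
as $(w,s)$ ranges over all pairs.
For every pair, $uwsv$ is a $4$-cycle containing the edge $uv$.
Say that a non-empty set $X\subseteq V(\Gamma)$ is \emph{full} if
$\Gamma[X]$ has no isolated vertex.
If $X$ is full, then $X\cup\{u,v\}$ is the vertex set of a union of cycles
through $uv$, and is therefore $2$-connected.

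By \eqref{average}, at most $(\delta+3)/3$ vertices $w\in N_{u}$ satisfy
$c(w)=1$.
All other vertices of $N_{u}$ are in $\Gamma$, so
$|V(\Gamma)|\geq 2\delta/3-2$.
By \eqref{average} and the Cauchy--Schwarz inequality, the number of pairs is
\[
\sum_{w\in N_{u}}(c(w)-1)>\frac{3(\delta-1)^{2}}{\delta+4}-(\delta-1)
\geq\delta-1,
\]
where the last step uses $\delta\geq 11$.
Thus two pairs have the same second entry, so $\Gamma$ has a component
$\Gamma_{0}$ with at least three vertices.

It now suffices to show that, for $2\leq j\leq|V(\Gamma)|$, there is a full
set of size $j$ that meets $\Gamma_{0}$.
An edge of $\Gamma_{0}$ deals with $j=2$.
Let $X\neq V(\Gamma)$ be a full set that meets $\Gamma_{0}$.
If $\Gamma$ has an edge from $X$ to a vertex outside $X$, then we add that
vertex to $X$.
Otherwise $X$ is a union of components of $\Gamma$, one of which is
$\Gamma_{0}$.
In this case we remove a leaf of a spanning tree of $\Gamma_{0}$, and add
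both ends of an edge of $\Gamma-X$.
In each case we obtain a full set of size $|X|+1$ that meets $\Gamma_{0}$.
\end{proof}

Next we examine how an ear of least size sits in the graph.

\begin{proposition}
\label{ear}
Let $H$ be a $2$-connected set, and let $xp_{1}\cdots p_{\ell}y$ be an ear of
$H$ of least size. Assume that $\ell\geq 2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every vertex outside $H$ has at most one neighbour in $H$, and
$p_{2},\ldots,p_{\ell-1}$ have none.
\item If $w\notin H$ belongs to $N[p_{i}]$ and $N[p_{j}]$, then
$|i-j|\leq 2$.
\item If $3\leq i\leq\ell-2$, then no vertex of $N[p_{i}]$ has a neighbour
in $H$.
\item At most $n-(\ell-4)(\delta+1)/3$ edges have exactly one end in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
A vertex outside $H$ with two neighbours in $H$ gives an ear of size one.
If $1<i<\ell$ and $p_{i}$ is adjacent to $z\in H$, then one of
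$zp_{i}\cdots p_{\ell}y$ and $xp_{1}\cdots p_{i}z$ has distinct ends, and is a
smaller ear.
This proves (i).

The path $p_{1}\cdots p_{\ell}$ has no chord, so (ii) holds when $w$ is on the
ear.
If $w$ is not on the ear and $j-i\geq 3$, then replacing
$p_{i+1},\ldots,p_{j-1}$ by $w$ gives a smaller ear.
This proves (ii).

Let $3\leq i\leq\ell-2$, and suppose that $w\in N[p_{i}]$ is adjacent to
$z\in H$.
By (i), and since $p_{1}\cdots p_{\ell}$ has no chord, $w$ is neither in $H$
nor on the ear.
If $z\neq y$, then $zwp_{i}\cdots p_{\ell}y$ is an ear of size
$\ell-i+2<\ell$.
If $z=y$, then $xp_{1}\cdots p_{i}wz$ is an ear of size $i+1<\ell$.
This proves (iii).

Each of $N[p_{3}],\ldots,N[p_{\ell-2}]$ has at least $\delta+1$ vertices and
is disjoint from $H$.
By (ii), no vertex is in more than three of these sets.
So by (iii), at least $(\ell-4)(\delta+1)/3$ vertices outside $H$ have no
neighbour in $H$; this is trivially true when $\ell\leq 4$.
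Now (iv) follows from (i).
\end{proof}

Say that a cycle $C$ is \emph{taut} if $|N[w]\cap C|\leq 3$ for every vertex
$w$ of $G$.

\begin{proposition}
\label{tautexists}
Every shortest cycle of $G$ is taut.
If $\ell\geq 6$ in Proposition~\textup{\ref{ear}}, then the ear
$xp_{1}\cdots p_{\ell}y$ is contained in a taut cycle.
\end{proposition}

\begin{proof}
A shortest cycle $C$ has no chord.
If a vertex outside $C$ had four neighbours on $C$, then there would be a
cycle of length at most $|C|/4+2<|C|$.
So $C$ is taut.

For the second statement, let $Q$ be a shortest path from $x$ to $y$ in
$G[H]$, and let $C$ be the union of $Q$ and the ear.
First let $w\in H$.
Then $|N[w]\cap Q|\leq 3$, and $|N[w]\cap Q|=2$ if $w\in\{x,y\}$.
By Proposition~\ref{ear}(i), the only edges between $H$ and
$\{p_{1},\ldots,p_{\ell}\}$ are $xp_{1}$ and $yp_{\ell}$.
Hence $|N[w]\cap C|\leq 3$.

Now let $w\notin H$.
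If $w$ has no neighbour in $H$, then $|N[w]\cap C|\leq 3$ by
Proposition~\ref{ear}(ii).
Otherwise $w$ has exactly one neighbour in $H$.
As $\ell\geq 6$, parts (ii) and (iii) of that proposition show that
$N[w]\cap\{p_{1},\ldots,p_{\ell}\}$ is contained in $\{p_{1},p_{2}\}$ or in
$\{p_{\ell-1},p_{\ell}\}$.
Again $|N[w]\cap C|\leq 3$.
\end{proof}

\begin{proposition}
\label{tautcore}
Let $C$ be a taut cycle.
Then $|C|\leq 3n/(\delta+1)$, and $C$ is a core of a set with at least
$(|C|(\delta+1)-n)/2$ vertices.
\end{proposition}

\begin{proof}
Let $U$ be the set of vertices $w$ with $|N[w]\cap C|\geq 2$.
Then $U$ is an extension of $C$, and
\[
|C|(\delta+1)\leq\sum_{v\in C}|N[v]|=\sum_{w\in V(G)}|N[w]\cap C|
\leq n+2|U|\leq 3n.\qedhere
\]
\end{proof}

\section{An interpolation theorem}
\label{interpolation}

We now prove Theorem~\ref{main}, which we restate in a form that treats
both parts together.

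\begin{theorem}
\label{restated}
Let $\delta\geq 10^{6}$ be an integer, and let $G$ be a $2$-connected graph
with $n$ vertices and minimum degree at least $\delta$.
Set $D=\delta+1$ and $a=n/D$.
Let $k$ be an integer with $4\leq k\leq n$.
If $k\geq\lfloor 3a\rfloor$ or $3a<\delta+3$, then $k$ is in the spectrum
of $G$.
\end{theorem}

For the rest of the section, assume that $G$ and $k$ form a counterexample.
In particular, $k<n$.

\begin{lemma}
\label{start}
There is a $2$-connected set with fewer than $k$ vertices, and $k>0.66D$.
If $3a<\delta+3$, then there is a $2$-connected set whose size is less than
$k$ and at least $0.66D$.
\end{lemma}

\begin{proof}
If $3a<\delta+3$, then Proposition~\ref{fan} shows that
$k>\lfloor 2\delta/3\rfloor$, and supplies a $2$-connected set of size
$\lfloor 2\delta/3\rfloor\geq 0.66D$.
Otherwise $k\geq\lfloor 3a\rfloor\geq\delta+3$.
By Propositions~\ref{tautexists} and~\ref{tautcore}, a shortest cycle has at
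most $\lfloor 3a\rfloor\leq k$ vertices, and it cannot have exactly $k$.
\end{proof}

Let $H$ be a largest $2$-connected set with fewer than $k$ vertices, and let
$h=|H|$.
Let $xp_{1}\cdots p_{\ell}y$ be an ear of $H$ of least size, and let
$U=H\cup\{p_{1},\ldots,p_{\ell}\}$.
The spectrum contains none of $h+1,\ldots,k$, so $|U|=h+\ell>k$.
Therefore $\ell\geq 2$, and Proposition~\ref{ear} applies.
Let $L$ be the set of vertices of $H$ that have fewer than $4000$ neighbours
in $H$.
Each vertex of $L$ has at least $D-4000$ neighbours outside $H$.

By Proposition~\ref{between}, every core of $U$ has more than $k$ vertices.
We turn this into an inequality by constructing a core that contains the ear.

\begin{lemma}
\label{key}
$k<0.045h+2|L|+\ell+25$.
\end{lemma}

\begin{proof}
We begin by doubly dominating $H-L$.

\begin{sublemma}
\label{random}
There is a set $Y_{0}\subseteq H$ such that $|Y_{0}|\leq h/200$ and every
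vertex of $H-(L\cup Y_{0})$ has at least two neighbours in $Y_{0}$.
\end{sublemma}

\begin{proof}
Select each vertex of $H$ independently with probability $q=1/400$.
Let $Y_{0}$ consist of the selected vertices, together with those vertices of
$H-L$ that have at most one selected neighbour.
A vertex of $H-L$ has at least $4000$ neighbours in $H$, so the probability
that at most one is selected is no more than
\[
(1-q)^{4000}+4000q(1-q)^{3999}\leq 11e^{-9.99}<q.
\]
Thus the expected size of $Y_{0}$ is at most $2qh=h/200$.
\end{proof}

Let $G'$ be the graph obtained from $G[H]$ by adding the vertices $p_{1}$ and
$p_{\ell}$ and the edges $xp_{1}$, $p_{1}p_{\ell}$, and $p_{\ell}y$.
Then $G'$ is $2$-connected.
Apply Lemma~\ref{core} to $G'$, with $Y=Y_{0}\cup\{x,p_{1},p_{\ell}\}$.
By \ref{random}, the set $Z$ in that lemma is contained in $L$.
So, in $G'$, the set $V(G')$ has a core $K'$ that contains $Y$ and satisfies
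\[
|K'|\leq 9(h/200+3)+2|L|.
\]

Let $K=K'\cup\{p_{2},\ldots,p_{\ell-1}\}$.
Subdividing the edge $p_{1}p_{\ell}$ of $G'[K']$ the appropriate number of
times gives a spanning subgraph of $G[K]$, so $K$ is $2$-connected in $G$.
The moves that lead from $K'$ to $V(G')$ add vertices of $H$, and every edge
of $G'$ that meets $H$ is an edge of $G$.
The same moves therefore lead from $K$ to $U$ in $G$.
Thus $K$ is a core of $U$, and $k<|K|=|K'|+\ell-2$.
\end{proof}

\begin{lemma}
\label{small}
$k<\lfloor 3a\rfloor$.
\end{lemma}

\begin{proof}
Assume otherwise, so that $a<(k+1)/3$.
We first show that the ear is long.

\begin{sublemma}
\label{long}
$\ell>0.8k$.
\end{sublemma}

\begin{proof}
Since $D-4000\geq 0.996D$, Proposition~\ref{ear}(iv) gives
\[
0.996D|L|\leq n-(\ell-4)D/3.
\]
Hence $|L|\leq 1.005(a-(\ell-4)/3)$, and so $2|L|\leq 2.01a-0.67\ell+3$.
Combining this with Lemma~\ref{key} and $h<k$, we find that
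\[
k<0.045k+2.01a+0.33\ell+28<0.715k+0.33\ell+29.
\]
Lemma~\ref{start} tells us that $k>660000$, so $29<0.005k$.
Therefore $0.33\ell>0.28k$, and \ref{long} follows.
\end{proof}

By \ref{long} and Proposition~\ref{tautexists}, there is a taut cycle $C$
with $|C|>0.8k$.
Proposition~\ref{tautcore} shows that $|C|\leq\lfloor 3a\rfloor\leq k$.
Moreover, as $a<0.4k$, it shows that $C$ is a core of a set with at least
\[
(|C|-a)D/2>0.2kD>k
\]
vertices.
Now Proposition~\ref{between} puts $k$ in the spectrum, a contradiction.
\end{proof}

Lemma~\ref{small} and the hypothesis of Theorem~\ref{restated} imply that
$3a<\delta+3$.
Hence $\lfloor 3a\rfloor\leq\delta+2$, and so $k\leq D$.
Together with Lemma~\ref{start}, this gives
\begin{equation}
\label{range}
0.66D\leq h<D
\qquad\text{and}\qquad
n<D(D+2)/3<0.334D^{2}.
\end{equation}
Every vertex of $H$ has at least $\delta-(h-1)=D-h\geq 1$ neighbours
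outside $H$.

\begin{lemma}
\label{short}
$\ell\leq 3$ and $|L|<0.45h$.
\end{lemma}

\begin{proof}
For each $z\in H$, choose a neighbour $w_{z}$ of $z$ outside $H$.
By Proposition~\ref{ear}(i), these vertices are distinct, and each set
$N[w_{z}]-\{z\}$ is disjoint from $H$.
Each such set has at least $\delta$ vertices, and $h\delta>n$ by
\eqref{range}.
So two of the sets intersect, say those for $z$ and $z'$.
Then $G-H$ has a path with at most three vertices from $w_{z}$ to $w_{z'}$.
This gives an ear of size at most three, so $\ell\leq 3$.

By Proposition~\ref{ear}(i), at most $n$ edges have exactly one end in $H$.
Thus
\[
n\geq|L|(D-4000)+(h-|L|)(D-h)=h(D-h)+|L|(h-4000).
\]
Suppose that $|L|\geq 0.45h$.
Since $h-4000\geq 0.99h$, we deduce that $n\geq hD-0.56h^{2}$.
The concave function $t-0.56t^{2}$ exceeds $0.41$ at $t=0.66$ and at $t=1$,
and hence at $t=h/D$.
So $n>0.41D^{2}$, which contradicts \eqref{range}.
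\end{proof}

By Lemmas~\ref{key} and~\ref{short},
\[
k<0.045h+0.9h+28<h,
\]
where the last inequality holds because $h\geq 660000$.
But $h<k$.
This contradiction proves Theorem~\ref{restated}, and with it
Theorem~\ref{main}.

\end{document}
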